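\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\pr}{\mathrm{pr}}

\title[Abundance for algebraically integrable foliations]{An abundance theorem for algebraically integrable foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

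\begin{document}

\begin{abstract}
Let $(\F,B)$ be an algebraically integrable log canonical foliated pair on a normal complex projective variety. Suppose that $K_\F+B$ is nef, and semiample on a general leaf. We prove that $K_\F+B$ is abundant on every subvariety and that it is semiample modulo almost all primes. Over $\CC$, where semiampleness is known to fail, we prove that the stable base locus avoids every klt leaf. As an application, Keel's theorem on the relative dualizing sheaf of stable curves extends, modulo almost all primes, to families of stable pairs of any dimension.
\end{abstract}

\maketitle

\section{Introduction}

Ambro, Cascini, Shokurov and Spicer \cite{ACSS} identified the moduli part of a suitably prepared fibration with the log canonical divisor of the foliation by its fibres, and proved the cone theorem for algebraically integrable foliations. Chaudhuri and Das \cite{CD} then showed that a nef divisor $K_\F+B+A$ is semiample when $A$ is ample, $(\F,B)$ is F-dlt and the ambient pair is $\Q$-factorial and klt. More general basepoint free theorems, also with an ample summand, were obtained in \cite{CHLX} and \cite{LMX}. One motivation for this work was the following abundance problem, in which no ample divisor appears.

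\begin{question}\label{q}
Let $(\F,B)$ be an algebraically integrable lc foliated pair on a normal projective variety. If $K_\F+B$ is nef, is it semiample?
\end{question}

When $\F$ has a single leaf, this is the log abundance conjecture. When the leaves are log Calabi--Yau, it is the b-semiampleness conjecture, proved by Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT}. In general the answer is negative \cite{ACSS}. Indeed, let $C$ be a complex curve of genus at least two, let $\F$ be given by a projection $C\times C\to C$, and let $B$ be the diagonal. Keel \cite[Theorem 3.0]{Kee99} showed that $K_\F+B$ is nef and big but not semiample. One way around this, proposed by Shokurov and studied in \cite{FS}, is to add a small divisor pulled back from the base.

Keel also showed that in positive characteristic the relative log canonical divisor of a family of stable curves \emph{is} semiample \cite[Theorem 0.4]{Kee99}. We prove that this is the general pattern.

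\begin{theorem}[=Theorem \ref{main}]\label{intro}
Let $(\F,B)$ be an algebraically integrable lc foliated pair on a normal complex projective variety $X$. Let $A$ be a semiample $\Q$-divisor, possibly zero, such that $L:=K_\F+B+A$ is nef. Assume that
\begin{equation}\tag{G}
L\text{ is semiample on the normalized closure of a general leaf.}
\end{equation}
Then the following hold.
\begin{enumerate}
\item $L$ is abundant on every subvariety of $X$.
\item The relation of being joined by a chain of $L$-trivial curves is Zariski closed in $X\times X$, and $L$ is numerically trivial on its classes.
\item $L$ is semiample modulo almost all primes.
\item The stable base locus of $L$ is disjoint from every klt leaf. Moreover, $L$ is semiample if $X$ is covered by klt leaves, or if $\F$ has corank one and its general leaf is klt.
\end{enumerate}
\end{theorem}

The terminology is explained in Section \ref{prelim}. Nothing is assumed about the singularities of $X$ beyond normality. Example \ref{ex} shows that neither hypothesis of the corank one statement can be dropped.

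Condition (G) is an instance of the ordinary log abundance conjecture, in dimension equal to the rank of $\F$. It holds if the rank is at most three, if $A$ is ample, or if the general leaf is klt and $L$ is big on it. By the log abundance theorem of the recent preprint \cite{OAI}, it holds always. We keep (G) as a hypothesis, so that our proofs are independent of that preprint.

The difficulty in (2) and (3) is that a chain of $L$-trivial curves can pass back and forth between different degenerate leaves. A priori it could generate an infinite orbit, as Hecke correspondences do. To exclude this, we attach to each point of a stable pair an invariant, its \emph{type}, built from Koll\'ar's source of the minimal lc centre through the point. We show that the type is constant along $L$-trivial curves, including at their special points. We also show that, on a dense open part of any subvariety, the points of a given type lie in finitely many $L$-trivial subvarieties. Sources produce generalized pairs. We turn these into ordinary stable pairs of larger dimension by using \cite{BFMT} and an incidence divisor.

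The use of sources to control an equivalence relation comes from Koll\'ar's gluing theory \cite{Kol13}. For the Hodge bundle on the base of a Calabi--Yau fibration, the analogue of (2) is an important step in \cite{BFMT}. Our passage from (1) and (2) to (3) follows ideas of Keel \cite{Kee99,Kee03}. The set of excluded primes is not made effective, and we say nothing about pairs given in a fixed positive characteristic.

The method also applies to non-normal total spaces, and gives the following higher-dimensional version of Keel's theorem.

\begin{theorem}[=Corollary \ref{ksba}]
Let $(Y,\Delta)\to Z$ be a family of stable pairs over a reduced complex projective scheme. Then $K_{Y/Z}+\Delta$ is semiample modulo almost all primes.
\end{theorem}

\section{Preliminaries}\label{prelim}

We work over $\CC$, except in the second half of the proof of Proposition \ref{crit}. Varieties are irreducible and divisors have rational coefficients. The boundary of a pair is effective, while that of a sub-pair need not be. We count a variety among its own lc centres.

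\begin{definition}[Foliated pairs]
A foliation $\F$ on a normal variety $X$ is \emph{algebraically integrable} if it is induced by a dominant rational map. For a prime divisor $E$ over $X$, put $\epsilon(E)=0$ if $E$ is invariant and $\epsilon(E)=1$ otherwise. A pair $(\F,B)$, with $B\geq0$ and $K_\F+B$ $\Q$-Cartier, is \emph{lc} if every $E$ has discrepancy at least $-\epsilon(E)$.
\end{definition}

\begin{definition}[Nef divisors]
Let $L$ be a nef $\Q$-line bundle on a reduced projective scheme $X$. A curve $C$ is \emph{$L$-trivial} if $L\cdot C=0$. Two closed points are \emph{$L$-equivalent} if they are equal or lie on a connected finite union of $L$-trivial curves.

We say that $L$ is \emph{abundant on} a subvariety $V$ if there are a normal projective variety $V'$, a surjection $a\colon V'\to V$, a contraction $h\colon V'\to V^!$ onto a projective variety, and a nef and big $L^!$ on $V^!$, such that $a^*L\sim_\Q h^*L^!$. Here $V^!$ may be a point. In particular, the Iitaka and numerical dimensions of $L$ on the normalization of $V$ agree. By normalization and Stein factorization, it is enough to find any projective variety $V'$ and morphism $h$ as above, with $L^!$ nef and big on $h(V')$.

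We say that $L$ is \emph{semiample modulo almost all primes} if $(X,L)$ has a model over a finitely generated subring $\Lambda\subset\CC$ whose fibre over every maximal ideal of $\Lambda$ is semiample. Over a number field, this has its usual meaning.
\end{definition}

We will use that stable base loci commute with pullback by surjective morphisms of normal projective varieties.

\begin{definition}[Stable families]
\emph{Locally stable} and \emph{stable} families $f\colon(Y,\Delta)\to Z$ over a reduced base are understood as in \cite{Kol23}. Thus $f$ is flat with slc fibres, $K_{Y/Z}+\Delta$ is $\Q$-Cartier and compatible with base change, and this divisor is $f$-ample in the stable case. All our families are projective, and stable families have connected fibres.
\end{definition}

We need the following facts about such families.
\begin{enumerate}
\item[(S1)] Let $Z$ be smooth and $Y$ normal. Then $f$ is locally stable if and only if $(Y,\Delta+f^*D)$ is lc for every reduced snc divisor $D$ on an open subset of $Z$. It suffices to test, at each $z\in Z$, one divisor $D$ formed by a full set of coordinate hyperplanes. For this $D$, the lc centres contained in $Y_z$ are those of the fibre. Every lc centre of $(Y,\Delta)$ itself dominates $Z$. See \cite[Theorem 4.54, Corollaries 4.55 and 4.56]{Kol23}. Over a smooth base, the normalization of a locally stable family, with its conductor added, is locally stable.
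\item[(S2)] For a stable family over a projective base, $K_{Y/Z}+\Delta$ is nef. It is big if moreover $Z$ is a smooth variety, the general fibre is normal and the moduli map is generically finite \cite[Corollary 2.14, Proposition 2.15]{PX}.
\item[(S3)] Stable pairs with fixed dimension, volume and denominator of the boundary form a proper Deligne--Mumford stack with projective coarse space \cite{Kol23,KP}. In particular, their automorphism groups are finite, and an isotrivial stable family over a smooth projective curve is trivialized by a finite \'etale cover. Moreover, given a stable family over a normal projective variety $Z$, there are normal projective varieties $Z'$ and $T$, a finite surjection $Z'\to Z$, a surjection $Z'\to T$, and a stable family $(U,\Gamma_U)\to T$ with finite moduli map, such that the two families become isomorphic over $Z'$; see \cite[Section 6]{KP}.
\end{enumerate}

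\begin{definition}[Locally stable models and klt leaves]
Let $(\F,B)$ be a foliated pair on a normal projective variety $X$. A \emph{locally stable model} consists of a generically finite surjection $\mu\colon X'\to X$ from a normal projective variety, and a locally stable contraction $(X',B')\to Z$ onto a smooth projective variety, which induces $\mu^{-1}\F$ and satisfies
\[
K_{X'/Z}+B'\sim_\Q\mu^*(K_\F+B).
\]
A \emph{klt leaf} is the image in $X$ of a klt fibre of a locally stable model. We say that the \emph{general leaf is klt} if some locally stable model has klt general fibre.
\end{definition}

\begin{lemma}\label{model}
Every algebraically integrable lc foliated pair on a normal projective variety has a locally stable model whose general fibre maps birationally onto the closure of a leaf.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.5.1]{CHLX}, the pair has a crepant projective birational model $(X_1,\F_1,B_1)$ with Property $(*)$. Thus $\F_1$ is induced by an equidimensional contraction $f_1\colon X_1\to Z_1$ onto a smooth projective variety, and $B_1\geq0$ is horizontal. Moreover, there is an snc divisor $\Sigma$ on $Z_1$ such that, with $G:=f_1^{-1}(\Sigma)_{\rm red}$, the pair $(X_1,B_1+G+f_1^*D)$ is lc wherever $\Sigma+D$ is reduced and snc. By \cite[Proposition 3.6]{ACSS},
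\[
K_{\F_1}+B_1\sim_\Q K_{X_1}+B_1+G-f_1^*(K_{Z_1}+\Sigma).
\]

Take a Kawamata cover $\sigma\colon Z\to Z_1$ whose ramification indices over $\Sigma$ are divisible by all the multiplicities of $f_1^*\Sigma$. Enlarge $\Sigma$, and with it $G$, so that $\Sigma$ is snc and contains the branch divisor. Put $\Sigma_Z:=\sigma^{-1}(\Sigma)_{\rm red}$. Let $f\colon X'\to Z$ be the normalized base change, and let $B'$ be the pullback of $B_1$.

By Abhyankar's lemma, $f^*\Sigma_Z$ is reduced. Hence $K_{X'}+B'+f^*\Sigma_Z$ is the pullback of $K_{X_1}+B_1+G$. Since $K_Z+\Sigma_Z=\sigma^*(K_{Z_1}+\Sigma)$, the required formula follows. Given $z\in Z$, complete $\Sigma$ to a full set of coordinate hyperplanes $\Sigma+D$ at $\sigma(z)$. Then $\Sigma_Z+\sigma^*D$ is such a set at $z$, and $(X',B'+f^*(\Sigma_Z+\sigma^*D))$ is lc over $z$. So $f$ is locally stable by (S1).
\end{proof}

A general member of a free linear system may meet the lc centres of special fibres, so adding it to the boundary can destroy local stability. We use all the members at once instead.

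\begin{lemma}\label{incidence}
Let $(W,\Gamma)$ be a sub-lc sub-pair and $\varphi\colon W\to\PP^N$ a morphism, where $N\geq1$. Let $P$ be the dual projective space, and put
\[
\D_\varphi:=\{(w,t)\in W\times P\mid\varphi(w)\in t\}.
\]
Let $0<c\leq\frac14$, and let $\Theta$ be a smooth hypersurface of $P$ taken with a coefficient in $(0,\frac14]$. Then
\[
(W\times P,\ \Gamma\times P+c\D_\varphi+W\times\Theta)
\]
is sub-lc, and its lc centres are the products $V\times P$, where $V$ is an lc centre of $(W,\Gamma)$.
\end{lemma}

\begin{proof}
We may assume that $(W,\Gamma)$ is log smooth. Put $\Xi:=c\D_\varphi+W\times\Theta$. The restriction of $2\Xi$ to each $\{w\}\times P$ has multiplicity at most one at every point, so it is lc. Choose coordinate hyperplanes at $w$ whose union contains the support of $\Gamma$, and apply inversion of adjunction to them in turn. This shows that $\Gamma\times P+2\Xi$ is sub-lc. Therefore $\Gamma\times P+\Xi$ is sub-lc and has the same lc places as $\Gamma\times P$.
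\end{proof}

We write $H$ for the hyperplane class of $P$ and for its pullbacks. Note that $\D_\varphi\sim\varphi^*\OO(1)+H$, and that $\Theta$ can be chosen to have any positive rational degree. If $\varphi$ is only a rational map, $\D_\varphi$ denotes the closure of the incidence divisor over its domain.

\section{Properties of stable families}

\subsection{Canonical bundle formula}\label{cbfsec}

A \emph{crepant log structure} is a projective contraction $g\colon(S,\Delta)\to W$ from an lc pair with $K_S+\Delta\sim_{\Q,g}0$. Its \emph{lc centres} are the images of those of $(S,\Delta)$. On each birational model $W'$ of $W$ we have the discriminant $B_{W'}$ and the moduli part $M_{W'}$, and $B_W\geq0$. We refer to \cite{Amb04,Kol07,FG} for these notions.

Let $W$ be projective. By \cite[Theorem 1.5]{BFMT}, the moduli part is b-semiample. So it descends to a smooth projective model $W'$, on which
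\[
mM_{W'}\sim_\Q\varphi^*\OO(1)
\]
for some $m\geq4$ and some morphism $\varphi\colon W'\to\PP^N$ with $N\geq1$. We call $\varphi$, viewed also as a rational map on $W$, a \emph{Hodge map} of $g$.

Inversion of adjunction for $g$ is the following statement, which is local on $W$. For an effective $\Q$-Cartier divisor $D$ on $W$, the pair $(S,\Delta+g^*D)$ is lc if and only if $B_{W'}$ plus the pullback of $D$ is sub-lc, and then the lc centres of the two have the same images in $W$. Over an open set where $\varphi$ is a morphism, we may take $W'=W$.

\begin{proposition}\label{cbf}
Let $(S,\Delta)\to Z$ be a locally stable contraction, with $S$ normal and $Z$ smooth and projective. Let $g\colon S\to W$ be a contraction over $Z$ such that $K_{S/Z}+\Delta\sim_\Q g^*L_W$, with $L_W$ ample over $Z$. Choose a Hodge map $\varphi$, and choose $\Theta$ with $K_P+\Theta+\frac1mH\sim_\Q H$. Put
\[
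W^\sharp:=W\times P,\qquad\Gamma:=B_W\times P+\tfrac1m\D_\varphi+W\times\Theta .
\]
Then $(W^\sharp,\Gamma)\to Z$ is a stable family, and
\[
K_{W^\sharp/Z}+\Gamma\sim_\Q L_W+H.
\]
The lc centres of $(W^\sharp,\Gamma)$ are the products with $P$ of the lc centres of $g$. This remains true after adding the pullback of a reduced snc divisor on $Z$ to both $\Gamma$ and $\Delta$.
\end{proposition}

\begin{proof}
Define $\Gamma'$ on $W'\times P$ by the same formula. Then $K_{W'\times P}+\Gamma'$ is $\Q$-linearly equivalent to the pullback of $K_Z+L_W+H$. So $\Gamma'$ is the crepant pullback of its pushforward $\Gamma$, which is effective. Now add the pullback of a reduced snc divisor on an open subset of $Z$. Inversion of adjunction and Lemma \ref{incidence} show that the resulting pair is lc, with the stated lc centres. We conclude by (S1).
\end{proof}

The next lemma says that the birational class of a fibre determines the value of a Hodge map up to finitely many choices.

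\begin{lemma}\label{hodge}
Let $g\colon(S,\Delta)\to W$ be a crepant log structure with $W$ projective and with klt general fibre. Let $\varphi$ be a Hodge map. There is a dense open set $W^0\subset W$, on which $\varphi$ is defined, such that for every pair $(F,\Delta_F)$ the map $\varphi$ takes only finitely many values on
\[
\{w\in W^0\mid(S_w,\Delta_w)\text{ is crepant birational to }(F,\Delta_F)\}.
\]
\end{lemma}

\begin{proof}
Let $d$ be the relative dimension. Let $r$ be the least positive integer such that $r(K_S+\Delta)\sim0$ on the generic fibre. Over a small open set $W^0$, choose a relative rational $r$-canonical form $\psi$ with divisor $-r\Delta$. Adjoin an $r$-th root $\omega$ of $\psi$, resolve equivariantly and shrink $W^0$. We obtain a smooth projective family $\widetilde S\to W^0$ with a $\mu_r$-action, whose fibre $\widetilde S_w$ is a resolution of the cover defined by $\psi|_{S_w}$.

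Since the fibres are klt with effective boundary, $\omega_w$ is holomorphic and spans the eigenspace of a character $\chi$ in $H^{d,0}(\widetilde S_w)$. These lines form a line bundle $\mathcal H$. We use the Hodge theoretic description of the moduli part \cite[Sections 4 and 5]{Amb04}, \cite[Section 8.4]{Kol07}. Let a smooth projective curve map to $W'$, with image meeting $W^0$. After a finite cover making the local monodromy unipotent, the degree of $M_{W'}$ on it equals the degree of the canonical extension of $\mathcal H$. If $\mathcal H$ has a flat generator along the curve, this degree is zero, so $\varphi$ is constant on the curve.

For a smooth projective $d$-fold $Y$, let $T(Y)$ be the smallest saturated Hodge substructure of $H^d(Y,\Z)/\mathrm{torsion}$ whose complexification contains $H^{d,0}(Y)$. It is contained in the primitive cohomology for every polarization. Pullback by a birational morphism identifies $H^d(Y,\Z)$ isometrically with a direct summand containing all of $H^{d,0}$. So $T(Y)$, with its cup product, is a birational invariant.

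Fix $w_0$ in the given set, and put $T_0:=T(\widetilde S_{w_0})$. For any other $w$ in the set, a crepant birational map matches the two forms $\psi$ up to a scalar. It therefore induces an isometric embedding of Hodge structures
\[
\iota\colon T_0\to H^d_{\rm prim}(\widetilde S_w,\Z)/\mathrm{torsion},\qquad\iota(\omega_{w_0})\in\CC^*\omega_w .
\]
This is an integral Hodge class in the polarized variation $\operatorname{Hom}(T_0,H^d_{\rm prim})$, and its square $\operatorname{tr}(\iota^*\iota)$ equals the rank of $T_0$. By \cite[Theorem 1.1]{CDK}, the pairs consisting of a point of $W^0$ and an integral Hodge class of bounded square form a scheme finite over $W^0$.

Let $I$ be an irreducible component of this scheme containing one of our pairs $(w,\iota)$. Along $I$, the class $\iota(\omega_{w_0})$ is flat and of type $(d,0)$. Being flat, it stays nonzero and stays in the $\chi$-eigenspace. Hence it generates $\mathcal H$, and $\varphi$ is constant on $I$. There are only finitely many components $I$.
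\end{proof}

\subsection{Positivity}

We refine (S2) by showing that bigness persists on subvarieties through klt points.

\begin{proposition}\label{pos}
Let $f\colon(U,\Gamma)\to T$ be a stable family over a projective variety, with finite moduli map. Put $L:=K_{U/T}+\Gamma$. Let $V\subset U$ be a subvariety such that the fibre through a general point $v\in V$ is normal, and is klt at $v$. Then $L|_V$ is big.
\end{proposition}

\begin{proof}
We may assume $\dim f(V)>0$. Make a base change to a resolution of $f(V)$. Then $T$ is smooth, $U$ is normal, $V$ dominates $T$, and the moduli map is generically finite. Choose an ample Cartier divisor $H_T$ on $T$ such that $L+f^*H_T$ is ample. By (S2), we can write $L\sim_\Q\varepsilon f^*H_T+D$ with $\varepsilon>0$ and $D\geq0$.

Let $\pi\colon U'\to U$ be a log resolution of $(U,\Gamma+D)$. Write
\[
K_{U'}+\Gamma'=\pi^*(K_U+\Gamma)+E,
\]
where $\Gamma'$ and $E$ are effective without common components. Write $\pi^*D=D'+G$, where $G$ is the part supported on $\lfloor\Gamma'\rfloor$, and choose a positive integer $k$ with $G\leq k\lfloor\Gamma'\rfloor$. Let $\mathfrak a$ be the ideal of $\pi(\lfloor\Gamma'\rfloor)$, a closed set which does not contain $V$. Choose $a>0$ such that $aL$ is Cartier and $\mathfrak a\cdot\OO_U(aL)$ is $f$-generated.

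Fix a rational number $0<\delta\leq1/(ka)$ for which $(U',\Gamma'+\delta D')$ is lc. Put $N:=(1+\delta)L-\delta\varepsilon f^*H_T$. Then
\[
K_{U'/T}+\Gamma'+\delta D'\sim_\Q\pi^*N+E-\delta G.
\]
For $n$ sufficiently divisible, the sheaf
\[
\mathcal E:=(f\pi)_*\OO_{U'}\bigl(n(K_{U'/T}+\Gamma'+\delta D')\bigr)
\]
is weakly positive, by the weak positivity theorem for lc pairs \cite[Theorem 1.1]{Fuj17}. Since $E$ is effective and exceptional,
\[
f_*\bigl(\mathfrak a^{n\delta k}\cdot\OO_U(nN)\bigr)\subset\mathcal E\subset f_*\OO_U(nN).
\]
The sheaf $\mathfrak a^{n\delta k}\cdot\OO_U(nN)$ is $f$-generated, because $\delta ka\leq1$ and $L$ is $f$-ample. So $f^*\mathcal E\to\OO_U(nN)$ is surjective at the generic point of $V$.

Choose an integer $\alpha$ with $\alpha n\delta\varepsilon>1$. By weak positivity, there is $\beta>0$ such that $(\operatorname{Sym}^{\alpha\beta}\mathcal E)^{**}\otimes\OO_T(\beta H_T)$ is generically generated by global sections. As $U$ is normal and $f$ is equidimensional, these give sections of $\alpha\beta nN+\beta f^*H_T$, and one of them does not vanish on $V$. This divisor is a positive multiple of $L-\eta f^*H_T$ for some $\eta>0$. Hence
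\[
(1+\eta)L=(L-\eta f^*H_T)+\eta(L+f^*H_T)
\]
restricts on $V$ to the sum of a $\Q$-effective divisor and an ample one.
\end{proof}

\subsection{Sources and types}

\begin{definition}
Consider crepant log structures $(S,\Delta)\to W$ with $W$ projective and with klt general fibre, together with a closed point $x\in W$. Two of them have the same \emph{type} if there is an isomorphism $\theta\colon W_1\to W_2$ of their bases such that
\begin{enumerate}
\item $\theta(x_1)=x_2$ and $\theta_*B_{W_1}=B_{W_2}$;
\item for general $w\in W_1$, the fibres over $w$ and $\theta(w)$ are crepant birational.
\end{enumerate}
\end{definition}

Now let $(S,\Delta)\to Y$ be any crepant log structure on a projective variety, and let $y\in Y$ be a closed point. Let $C_y$ be the minimal lc centre through $y$; it is normal at $y$. On a dlt modification of $(S,\Delta)$, choose a minimal lc centre $S_y$ among those dominating $C_y$, and equip it with its different. Let $S_y\to W_y\to C_y$ be the Stein factorization. Koll\'ar calls $S_y$ the \emph{source} and $W_y$ the \emph{spring} of $C_y$. We write $\tau(y;S,\Delta)$ for the type of $(S_y\to W_y,x)$, where $x$ is any point over $y$.

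This is well defined by \cite[Theorem 4.45]{Kol13}. Indeed, the source is unique up to crepant birational equivalence, the spring is Galois over $C_y$, and its Galois group is induced by crepant birational self-maps of the source. We also use the following two forms of adjunction \cite[Corollary 4.42, Theorem 4.45]{Kol13}. Let $D$ be the normalization of a component of $\lfloor\Delta\rfloor$, with different $\Delta_D$, and let $D\to Y_D\to Y$ be the Stein factorization.
\begin{enumerate}
\item[(A1)] Every irreducible component of the preimage in $Y_D$ of an lc centre of $Y$ is an lc centre of $(D,\Delta_D)\to Y_D$.
\item[(A2)] If $y_D\in Y_D$ lies over $y$, then $\tau(y_D;D,\Delta_D)=\tau(y;S,\Delta)$.
\end{enumerate}

A projective lc pair is a crepant log structure over itself. An slc pair is the quotient of its normalization by the relation generated by an involution of the normalized conductor, and this involution preserves the different \cite[Propositions 5.3 and 5.12]{Kol13}. By (A2), all preimages of a point in the normalization therefore have the same type. If $y$ is a closed point of the total space of a stable family, we write $\tau(y)$ for its type as a point of its fibre.

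\begin{lemma}\label{source}
Let $f\colon(Y,\Delta)\to Z$ be a stable family over a reduced projective scheme. Put $L:=K_{Y/Z}+\Delta$, and let $V\subset Y$ be a subvariety. Then there are contractions of normal projective varieties
\[
(S,\Delta_S)\xrightarrow{\ g\ }W\longrightarrow Z_V,
\]
a morphism $u\colon W\to Y$, and a subvariety $V_W\subset W$, with the following properties.
\begin{enumerate}
\item $Z_V$ is smooth of dimension $\dim f(V)$, and $(S,\Delta_S)\to Z_V$ is locally stable. The divisor $L_W:=u^*L$ is ample over $Z_V$, and $K_{S/Z_V}+\Delta_S\sim_\Q g^*L_W$.
\item The general fibre of $g$ is klt. The variety $V_W$ dominates $Z_V$, maps generically finitely onto $V$, and lies in no lc centre of $g$ other than $W$.
\item For general $x\in V_W$, with image $z\in Z_V$, the type $\tau(u(x))$ is that of $(S_z\to W_z,x)$.
\item If $Z_V$ is a curve, then $\tau(u(x))=\tau(x;S,\Delta_S+S_z)$ for every $z\in Z_V$ and every $x\in W_z$.
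\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_1$ be a resolution of $f(V)$. Choose a component $Y_1$ of the normalization of $Y\times_ZZ_1$, and a subvariety $V_1\subset Y_1$ mapping generically finitely onto $V$. With the conductor added to the boundary, $(Y_1,\Delta_1)\to Z_1$ is locally stable. The normalization map is finite, and it is an isomorphism at the generic points of every fibre. So the normalization of a fibre of $Y_1$ is a union of components of the normalization of the corresponding fibre of $Y$, with the same boundary.

Let $(S,\Delta_S)\to W$ be the source and spring of the minimal lc centre of $(Y_1,\Delta_1)$ containing $V_1$. Let $V_W\subset W$ be a subvariety mapping onto $V_1$. The pair $(S,\Delta_S)$ is obtained from a dlt modification of $Y_1$ by repeated adjunction to components of the reduced boundary. By (S1) and adjunction, it is locally stable over $Z_1$. In particular its fibres are reduced, so the Stein factorization $Z_V$ of $S\to Z_1$ is \'etale over $Z_1$. This gives (1). Property (2) follows from the minimality of the centre and of the source.

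For (3), apply (A2) repeatedly on a general fibre of the dlt modification. The lc centres of $S_z$ are the components of the restrictions of those of $S$, so $x$ lies on no lc centre other than $W_z$.

For (4), add the fibre through the image of $x$ to $\Delta_1$. By (A2) applied to a component of that fibre, the type of the image of $x$ in the resulting pair is $\tau(u(x))$. By (A2) applied along the chain of divisors leading to $S$, the same type is $\tau(x;S,\Delta_S+S_z)$.
\end{proof}

\begin{proposition}\label{constant}
In the setting of Lemma \ref{source}, the type $\tau$ is constant on every $L$-trivial curve.
\end{proposition}

\begin{proof}
Apply Lemma \ref{source} to an $L$-trivial curve $V$. Since $L$ is $f$-ample, $C:=Z_V$ is a curve. Let $(W^\sharp,\Gamma)\to C$ be the stable family given by Proposition \ref{cbf}.

\medskip
\noindent\emph{Step 1. The spring is a product.}
For $t\in P$, the curve $V_W\times\{t\}$ has degree zero against $L_W+H$, and its general point is a klt point of its fibre. By Proposition \ref{pos}, the family is isotrivial. A finite \'etale base change does not affect Lemma \ref{source}. So by (S3) we may assume that
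\[
(W^\sharp,\Gamma)\cong(Q,\Gamma_Q)\times C .
\]
The divisors $L_W$ and $H$ are nef, and their sum is trivial on each $\{q\}\times C$. Hence the projection $W^\sharp\to P$ factors through $Q$. Taking the fibre over $t$, we get $W\cong W_0\times C$, with $L_W$ pulled back from an ample divisor on the normal variety $W_0$. In particular, $V_W=\{x_0\}\times C$ for some $x_0\in W_0$.

For general $w\in W_0$, the curve $\{w\}\times C$ lies in the smooth locus of $W$. The divisor $B_W+M_W\sim_\Q L_W-K_{W/C}$ has degree zero on it. Since $B_W$ is effective and a multiple of $M_W$ is mobile, both have degree zero. Therefore $B_W=B_0\times C$ for a divisor $B_0$ on $W_0$, and the Hodge map $\varphi$ factors through a rational map on $W_0$.

\medskip
\noindent\emph{Step 2. The fibres are birationally constant.}
For general $w\in W_0$, let $(S^w,\Delta^w)\to C$ be the restriction of $g$ over $\{w\}\times C$. This is a crepant log structure with klt general fibre, and $K_{S^w/C}+\Delta^w\sim_\Q0$. Its discriminant is effective and its moduli part is nef, so both have degree zero. In particular, the family is locally stable. By Ambro's isotriviality theorem \cite[Theorem 3.3]{Amb05}, after a finite base change $C'\to C$ it has the same generic fibre as a product $(F_w,\Delta_{F_w})\times C'$ with klt fibre.

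These two locally stable families over $C'$ are crepant birational. Indeed, on a common resolution the difference of the crepant boundaries is vertical and numerically trivial, so it is a combination of fibres. Its coefficients vanish, because every fibre has lc threshold one in both families. Now the product becomes plt when a fibre is added to its boundary. It follows that \emph{every} fibre of $S^w\to C$ is klt and is crepant birational to $(F_w,\Delta_{F_w})$.

\medskip
\noindent\emph{Step 3. The type over an arbitrary $z\in C$.}
The curve $V_W\times\{t\}$ has the form $\{q\}\times C$, where $q$ is a klt point of $(Q,\Gamma_Q)$. By Proposition \ref{cbf}, the minimal lc centre of $(S,\Delta_S+S_z)\to W$ through $(x_0,z)$ is therefore $W_0\times\{z\}$.

By Step 2, exactly one component of $S_z$ dominates $W_0$. Let $(S',\Delta')$ be its normalization, with the different. The general fibres of $S'\to W_0$ are connected, klt, and crepant birational to the pairs $(F_w,\Delta_{F_w})$. By Lemma \ref{source}(4) and (A2), the type $\tau(u(x_0,z))$ is that of $(S'\to W_0,x_0)$.

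It remains to show that the discriminant of $S'\to W_0$ is $B_0$. Let $D\subset W_0$ be a prime divisor, with coefficient $b$ in $B_0$. We work near the generic point $\xi$ of $D\times\{z\}$. There $W$ is smooth, and $\varphi$ is a morphism by Step 1. The discriminant of
\[
\bigl(S,\ \Delta_S+S_z+(1-b)g^*(D\times C)\bigr)
\]
is the snc divisor $D\times C+W_0\times\{z\}$. By inversion of adjunction, this pair is lc over $\xi$, and $\xi$ is the generic point of an lc centre. By adjunction and (A1), both statements pass to $S'$. So the lc threshold of the pullback of $D$ with respect to $(S',\Delta')$, over the generic point of $D$, is $1-b$.

Thus the pointed base, the discriminant and the crepant birational classes of the general fibres do not depend on $z$. Since $u(V_W)=V$, the type is constant on $V$.
\end{proof}

\section{Abundance theorem}

\subsection{Abundance for stable families}

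\begin{theorem}\label{stable}
Let $(Y,\Delta)\to Z$ be a stable family over a reduced projective scheme, and put $L:=K_{Y/Z}+\Delta$. Then $L$ is abundant on every subvariety, and every $L$-equivalence class is Zariski closed.
\end{theorem}

\begin{proof}
Let $V\subset Y$ be a subvariety. Apply Lemma \ref{source} to $V$, and then Proposition \ref{cbf}, to get a stable family $(W^\sharp,\Gamma)\to Z_V$. By (S3), there are a finite cover $Z'\to Z_V$ and a stable family $(U,\Gamma_U)\to T$ with finite moduli map, such that $W^\sharp\times_{Z_V}Z'\cong U\times_TZ'$ as families of pairs. Put $L_U:=K_{U/T}+\Gamma_U$.

Fix $t\in P$. Choose a subvariety $V'$ of this fibre product mapping onto $V_W\times\{t\}$. We obtain a generically finite surjection $a\colon V'\to V$ and a morphism $h\colon V'\to U$ with
\[
a^*L\sim_\Q h^*L_U .
\]
By Lemma \ref{source}(2) and Proposition \ref{cbf}, a general point of $h(V')$ is a klt point of a normal fibre. So $L_U$ is big on $h(V')$ by Proposition \ref{pos}. This proves that $L$ is abundant on $V$.

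\begin{claim}\label{finite}
There is a dense open set $V''\subset V'$ such that, for each type $\tau_*$, the map $h$ takes finitely many values on $\{v\in V''\mid\tau(a(v))=\tau_*\}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{finite}]
For $v\in V'$, write $x\in V_W$ and $z\in Z_V$ for its images. We choose $V''$ so that the following hold for all $v\in V''$:
\begin{itemize}
\item the conclusion of Lemma \ref{source}(3) holds at $x$;
\item $W_z$ is normal and meets the open set $W^0$ of Lemma \ref{hodge};
\item $B_W$ restricts to the discriminant of $S_z\to W_z$;
\item $\D_\varphi$ restricts to the incidence divisor of $\varphi|_{W_z}$.
\end{itemize}

Let $(S_*\to W_*,x_*)$ represent $\tau_*$, and let $B_*$ be its discriminant. For each $v$ in the given set, choose an isomorphism $\theta_v\colon W_*\to W_z$ as in the definition of type. Put $\varphi_v:=\varphi\circ\theta_v\colon W_*\dashrightarrow\PP^N$. The fibre of $(U,\Gamma_U)$ through $h(v)$, marked by the point $h(v)$, is isomorphic to
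\begin{equation}\label{pointed}
\bigl(W_*\times P,\ B_*\times P+\tfrac1m\D_{\varphi_v}+W_*\times\Theta\bigr),\quad\text{marked by }(x_*,t).
\end{equation}

There are only finitely many distinct maps $\varphi_v$. Otherwise, choose countably infinitely many of them, and let $w\in W_*$ be very general with respect to this choice. The values $\varphi_v(w)$ are then distinct. But the points $\theta_v(w)$ lie in $W^0$, and the fibres of $g$ over them are all crepant birational to the fibre of $S_*$ over $w$. This contradicts Lemma \ref{hodge}.

So only finitely many marked pairs \eqref{pointed} occur. The moduli map of $U\to T$ is finite, and stable pairs have finite automorphism groups. Hence each marked pair accounts for only finitely many points of $U$.
\end{proof}

Now let $\mathcal C$ be an $L$-equivalence class, and take $V$ to be an irreducible component of its closure. Then $a^{-1}(\mathcal C)$ is dense in $V'$. By Proposition \ref{constant}, the type is constant on $\mathcal C$. So $h(V')$ is a point by Claim \ref{finite}. Thus $L|_V$ is numerically trivial, and $V\subset\mathcal C$.
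\end{proof}

\subsection{A criterion for semiampleness modulo primes}

The following criterion is close to the results of \cite[Section 2]{Kee03}.

\begin{proposition}\label{crit}
Let $L$ be a nef $\Q$-line bundle on a reduced complex projective scheme $X$. Suppose that $L$ is abundant on every subvariety, and that every $L$-equivalence class is closed. Then $L$-equivalence is closed in $X\times X$, the bundle $L$ is numerically trivial on its classes, and $L$ is semiample modulo almost all primes.
\end{proposition}

In the proof we use the following results in characteristic $p$.
\begin{enumerate}
\item[(P1)] A nef line bundle on a projective scheme is semiample if it is semiample on its exceptional locus, that is, on the closure of the union of the subvarieties on which it is not big \cite[Theorem 0.2]{Kee99}.
\item[(P2)] Semiampleness can be checked after pullback by a finite universal homeomorphism \cite[Lemma 1.4]{Kee99}. On a projective scheme over $\overline{\mathbb F}_p$, numerically trivial line bundles are torsion \cite[Lemma 2.16]{Kee99}.
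\item[(P3)] A finite set-theoretic equivalence relation on a projective scheme has a geometric quotient, which is a proper scheme, and the quotient map is finite \cite[Theorem 6, Corollary 48]{Kol12}.
\item[(P4)] For a projective morphism, a line bundle is relatively semiample if it is semiample on the fibres over all points, closed or not \cite[Theorem 1.1]{CT}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{crit}]
\emph{Step 1. The relation is closed.}
By Noetherian induction, there are finitely many morphisms $a_i\colon V_i\to X$ and contractions $h_i\colon V_i\to V_i^!$ of projective varieties such that
\[
a_i^*L\sim_\Q h_i^*(A_i+E_i),\qquad X=\bigcup_ia_i\bigl(V_i\setminus h_i^{-1}(E_i)\bigr),
\]
where $A_i$ is ample and $E_i$ is effective. Let $R_1\subset X\times X$ be the union of the images of the schemes $V_i\times_{V_i^!}V_i$. Let $R_n$ be the $n$-fold composite of this reflexive and symmetric relation. Each $R_n$ is closed.

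Any subvariety $V\subset X$ is the generically finite image of a subvariety $V'$ of some $V_i$ with $h_i(V')\not\subset E_i$. If $h_i$ is generically finite on $V'$, then $L|_V$ is big. Otherwise $V'$ is covered by curves contracted by $h_i$. This shows:
\begin{itemize}
\item[(a)] every $L$-trivial curve $C$ satisfies $C\times C\subset R_1$;
\item[(b)] every subvariety on which $L$ is not big is covered by $L$-trivial curves.
\end{itemize}

The fibres of $h_i$ are connected, so by (a) the $L$-equivalence relation is $\bigcup_nR_n$. The class of a point $x$ is closed, and it is the increasing union of the closed sets $R_n(x)$. As $\CC$ is uncountable, it equals one of them. The sets
\[
X_n:=\{x\in X\mid R_{n+1}(x)=R_n(x)\}
\]
are constructible and increasing, and they cover $X(\CC)$. By uncountability again, $X=X_n$ for some $n$. So $L$-equivalence is the closed set $R:=R_n$, which we endow with its reduced structure.

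By construction, $R$ is covered by finitely many projective schemes, namely iterated fibre products of the $V_i$, on which the two pullbacks of $L$ are $\Q$-linearly equivalent. Hence
\begin{itemize}
\item[(c)] $\pr_1^*L-\pr_2^*L$ is numerically trivial on $R$.
\end{itemize}
In particular, $L$ is numerically trivial on each class.

\medskip
\noindent\emph{Step 2. Reduction modulo $p$.}
Spread out the finitely many data above over a finitely generated subring of $\CC$. We may assume that the $\Q$-linear equivalences, the ampleness of the $A_i$, the covering property and the equality $R_{n+1}=R_n$ hold on all geometric fibres. Pass to a fibre over $\overline{\mathbb F}_p$, keeping the notation.

The arguments above show that $L$ is nef, that $R$ is a closed equivalence relation, and that (a), (b) and (c) hold. By (c) and (P2), after replacing $L$ with a multiple, we may assume that $L$ is a line bundle with
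\begin{equation}\label{iso}
\pr_1^*L|_R\cong\pr_2^*L|_R .
\end{equation}

\medskip
\noindent\emph{Step 3. Semiampleness.}
We show by Noetherian induction that $L|_V$ is semiample for every reduced closed subscheme $V\subset X$. If $L$ is big on some component of $V$, then the exceptional locus is a proper closed subset of $V$, and (P1) applies. So by (b) we may assume that every component of $V$ is covered by $L$-trivial curves.

Let $D\subset V$ be the support of an ample divisor containing no component of $V$. By induction $L|_D$ is semiample. Let $\psi\colon D\to Q$ be the associated morphism with connected fibres. By (a), each fibre of $\psi$ lies in an $R$-class. So $R\cap(D\times D)$ is the preimage of a closed equivalence relation on $Q$. Its classes are finite by (c). Let $Q\to\overline Q$ be the quotient given by (P3).

Since $D$ meets every curve in $V$, every point of $V$ is $R$-equivalent to a point of $D$. Let $G\subset V\times\overline Q$ be the reduced image of $R\cap(V\times D)$. The projection $G\to V$ is proper and bijective on geometric points, so it is a finite universal homeomorphism. By (P2), it suffices to show that the pullback $L_G$ is semiample.

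Each reduced geometric fibre of $G\to\overline Q$ maps into a geometric fibre of $\pr_1\colon R\to X$. So $L_G$ is trivial on it, by \eqref{iso}. By (P2) and (P4), a multiple of $L_G$ is then the pullback of a line bundle $L'$ on the Stein factorization $Q'$ of $G\to\overline Q$.

Let $D_G\subset G$ be the preimage of $D$. The $L$-trivial curves covering $V$ meet $D$, and their preimages are contracted in $Q'$. Hence $D_G\to Q'$ is surjective. So any subvariety of $Q'$ is the generically finite image of a subvariety $J\subset D_G$. The map $J\to\overline Q$ is generically finite and factors through $\psi$, so $L$ is big on $J$. By the Nakai--Moishezon criterion, $L'$ is ample. Thus $L_G$ is semiample.
\end{proof}

\subsection{Abundance for lc foliated pairs}

\begin{theorem}\label{main}
Let $(\F,B)$ be an algebraically integrable lc foliated pair on a normal projective variety $X$, and let $A$ be a semiample $\Q$-divisor. Suppose that $L:=K_\F+B+A$ is nef and satisfies \textup{(G)}. Then conclusions \textup{(1)--(4)} of Theorem \ref{intro} hold.
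\end{theorem}

\begin{proof}
Let $\mu\colon X'\to X$ and $(X',B')\to Z$ be any locally stable model; one exists by Lemma \ref{model}. We first absorb $A$ into the boundary. Choose $m_0\geq4$ and a morphism $\varphi_0$ from $X'$ to a projective space of positive dimension, with $m_0\mu^*A\sim\varphi_0^*\OO(1)$. Let $P_0$ be the dual space, with hyperplane class $H_0$. Choose $\Theta_0$ as in Lemma \ref{incidence} with $K_{P_0}+\Theta_0+\frac1{m_0}H_0\sim_\Q0$. Put
\[
S:=X'\times P_0,\qquad\Delta:=B'\times P_0+\tfrac1{m_0}\D_{\varphi_0}+X'\times\Theta_0,
\]
and let $\rho\colon S\to X$ be the induced surjection. By Lemma \ref{incidence} and (S1), the family $(S,\Delta)\to Z$ is locally stable, and
\[
K_{S/Z}+\Delta\sim_\Q\rho^*L .
\]

By (G), this divisor is semiample over a dense open subset of $Z$. Every lc centre of $(S,\Delta)$ dominates $Z$. Under these two conditions, \cite[Theorem 1.1]{HX} shows that a dlt modification of $(S,\Delta)$ has a good minimal model over $Z$. As $\rho^*L$ is nef over $Z$, it is therefore semiample over $Z$. Let $g\colon S\to W$ be the associated contraction, and write $\rho^*L\sim_\Q g^*L_W$. Proposition \ref{cbf} gives a stable family $(W^\sharp,\Gamma)\to Z$ with relative log canonical divisor $L_W+H$.

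We apply Theorem \ref{stable} to this family. Every $(L_W+H)$-trivial curve lies in a slice $W\times\{t\}$. So $L_W$ is abundant on every subvariety, and its equivalence classes are closed. The same holds for $\rho^*L$, because $g$ has connected fibres. Every subvariety of $X$ is the image of a subvariety of $S$, so (1) follows.

Let $S\to X^\flat\to X$ be the Stein factorization of $\rho$. Since $X$ is normal, the going-down theorem applies to $X^\flat\to X$. So a curve through a point $x\in X$ lifts to a curve through any given preimage of $x$ in $X^\flat$. It follows that a chain of $L$-trivial curves starting at $\rho(s)$ lifts to a chain of $\rho^*L$-trivial curves starting at $s$. Hence each $L$-equivalence class is the image of a $\rho^*L$-equivalence class, and is closed. Proposition \ref{crit} now gives (2) and (3).

We turn to (4). Suppose that $(X'_z,B'_z)$ is klt. By (S1), Lemma \ref{incidence} and Proposition \ref{cbf}, the fibre $(W^\sharp_z,\Gamma_z)$ is klt too. Apply (S3) to $W^\sharp\to Z$, obtaining $(U,\Gamma_U)\to T$, and put $L_U:=K_{U/T}+\Gamma_U$.

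Having a klt fibre is an open condition on $T$. So by Proposition \ref{pos}, the nef divisor $L_U$ is big on every subvariety that meets a klt fibre. By Nakamaye's theorem, in the form \cite[Theorem 1.4]{Bir}, the augmented base locus of $L_U$ is its exceptional locus. Hence the stable base locus of $L_U$ avoids the klt fibres. Since stable base loci commute with surjective pullback, that of $L_W+H$ avoids $W^\sharp_z$. Therefore that of $\rho^*L$ avoids $S_z$, and that of $L$ avoids $\mu(X'_z)$. The locally stable model was arbitrary, so this applies to every klt leaf.

Finally, suppose that $\dim Z=1$ and that the general fibre is klt. Then $\dim T\leq1$, so every subvariety of $U$ either lies in a fibre or meets a klt fibre. In both cases $L_U$ is big on it. Thus $L_U$ is ample, and $L$ is semiample.
\end{proof}

\section{Applications}

\begin{corollary}[Stable families]\label{ksba}
Let $(Y,\Delta)\to Z$ be a stable family over a reduced projective scheme, and put $L:=K_{Y/Z}+\Delta$. Then $L$ is semiample modulo almost all primes. Moreover, the quotient of $Y(\CC)$ by $L$-equivalence is a compact Hausdorff space, and the quotient map contracts a curve if and only if it is $L$-trivial.
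\end{corollary}

\begin{proof}
Combine Theorem \ref{stable} and Proposition \ref{crit}. The quotient of a compact Hausdorff space by a closed equivalence relation is Hausdorff.
\end{proof}

This quotient is a higher-dimensional analogue of Kontsevich's compactification of $M_{g,1}$, as described in \cite{Loo}.

Next we obtain a basepoint free theorem which needs neither (G) nor any klt assumption.

\begin{corollary}[Basepoint freeness]
Let $(\F,B)$ be an algebraically integrable lc foliated pair on a normal projective variety, and let $A$ be an ample $\Q$-divisor. If $K_\F+B+A$ is nef, then it satisfies conclusions \textup{(1)--(4)} of Theorem \ref{intro}.
\end{corollary}

\begin{proof}
By Lemma \ref{model}, the restriction of $K_\F+B$ to the normalized closure of a general leaf is the log canonical divisor of an lc pair. So (G) follows from the basepoint free theorem for lc pairs \cite[Theorem 13.1]{Fuj11}.
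\end{proof}

\begin{corollary}[Semiampleness of the moduli part]
Let $f\colon(X,B)\to Z$ be an equidimensional contraction of projective varieties which has Property $(*)$ in the sense of \cite{ACSS}, with $B\geq0$. Suppose that $K_X+B$ is $f$-nef, and semiample on the general fibre. Then the moduli part
\[
M_X:=K_X+B-f^*(K_Z+B_Z)
\]
is abundant on every subvariety and semiample modulo almost all primes. It is semiample if $Z$ is a curve and the general fibre is klt.
\end{corollary}

\begin{proof}
The covering construction in the proof of Lemma \ref{model} gives a locally stable family whose relative log canonical divisor is the pullback of $M_X$. The proof of Theorem \ref{main} applies to this family. Indeed, the construction of $W^\sharp$ uses only nefness over the base, and then $M_X$ is nef by (S2).
\end{proof}

\begin{corollary}[Abundance over $\CC$]
Let $\F$ be an algebraically integrable foliation on a normal projective variety $X$, such that $K_\F$ is nef and satisfies \textup{(G)}. Then $K_\F$ is semiample in each of the following cases:
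\begin{enumerate}
\item $\F$ has corank one and canonical singularities;
\item $X$ and $\F$ are smooth.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), use the model of Lemma \ref{model}. Over the generic point of the base, foliated and ordinary discrepancies agree. So the general fibre is klt, and Theorem \ref{main} applies.

In case (2), the foliation is lc, and all its leaves are compact with finite holonomy \cite{EMS}. Let $Z\subset X$ be a general complete intersection whose dimension is the corank of $\F$. By Reeb stability, the holonomy covers of the leaves through the points of $Z$ form a smooth proper family $X'\to Z$. It is finite over $X\times Z$, hence projective, and $K_{X'/Z}$ is the pullback of $K_\F$. So $X$ is covered by klt leaves.
\end{proof}

\begin{example}\label{ex}
Keel's pair on $C\times C$, recalled in the introduction, has corank one, and $K_\F+B$ is nef but not semiample. Its general leaf is lc but not klt.

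Now glue a fixed pointed curve of positive genus to the fibres along the diagonal. After a finite base change, the resulting family of stable curves is pulled back from a family $X\to Z$ of stable curves over a smooth projective surface, with smooth general fibre. The induced foliation $\mathcal G$ on $X$ is lc of corank two, its general leaf is klt, and $K_{\mathcal G}=K_{X/Z}$ is nef. On a finite cover of $C\times C$, the pullback of $K_{\mathcal G}$ agrees with that of Keel's divisor. So $K_{\mathcal G}$ is not semiample.

In both examples, the divisor is semiample modulo almost all primes.
\end{example}

\end{document}
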